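# Exact count of nonlinear surface modes in semi-infinite waveguide arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the single-humped localized states of a semi-infinite array of Kerr waveguides, for every propagation constant above the band and every distance from the edge. No such state exists closer to the edge than a critical distance, and each waveguide beyond it carries exactly two. One of them is always unstable, and the other obeys the Vakhitov–Kolokolov criterion. The proof continues the modes to complex amplitudes, where a winding number records the waveguide to which they belong.

---

A truncated periodic medium can bind waves to its edge [1]. A uniform waveguide array has no linear state of this kind, but the Kerr effect creates one above a threshold power, as predicted in [2] and observed in [3].

Molina, Vicencio and Kivshar [4] computed numerically the odd and even families located at the first few waveguides. They explained the threshold by a competition between repulsion from the edge and Peierls–Nabarro pinning. The same picture describes surface gap solitons [5], and odd and even modes have been found numerically to annihilate in pairs near an impurity [6,7]. Rigorous results cover less. Continuation from uncoupled waveguides [8] needs a large propagation constant. The constructions of site- and bond-centered solitons in [9,10] concern the infinite array. Near the band edge the pinning is exponentially small, and the known asymptotic formulas contain a Stokes constant whose nonvanishing is a separate problem [11,12]. To our knowledge, the number of surface modes has not been determined outside the perturbative regimes.

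In this Letter, we determine that number at all distances and all propagation constants, and we prove the stability rules reported in [4] for these families. We take the balance of two forces from [4], and the idea of following separatrices into the complex domain from the theory of their splitting [11,12]. No small parameter or numerical computation is used.

We consider the model of [4] with the linear propagation constant scaled out,

$$i\,\frac{dE_j}{dz}+E_{j+1}+E_{j-1}+|E_j|^2E_j=0,\qquad j\ge1,\quad E_0=0. \tag{1}$$

The substitution $E_j\to(-1)^j\bar E_j$ transfers all our results to staggered modes of defocusing arrays. Stationary states $E_j=u_je^{i\beta z}$ with $\beta=2\cosh\kappa>2$ satisfy

$$u_{j+1}+u_{j-1}=f(u_j),\qquad f(x)=\beta x-x^3. \tag{2}$$

A *mode at site $n$* is a positive decaying solution with $u_0=0$ and $u_1\le\dots\le u_n\ge u_{n+1}\ge\dots$. Its power is $P=\sum u_j^2$. The linearization about it involves the operators

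$$(L_\pm v)_j=[\beta-(2\pm1)u_j^2]v_j-v_{j+1}-v_{j-1},\qquad v_0=0.$$

The *index* of a mode is the number of negative eigenvalues of $L_+$. The mode is *degenerate* if $L_+$ has a kernel.

**Theorem 1.** *For every $\beta>2$ there is an integer $N(\beta)\ge1$ with the following properties.*

*(a) There is no mode at any site $n<N$, and there are exactly two at every site $n>N$. Site $N$ carries either two modes or a single degenerate one.*

*(b) Two modes at the same site are both nondegenerate. The one with the smaller $u_{n+1}$ (odd) has index 1, and the other (even) has index 2. As $n\to\infty$, their translates converge to the site-centered and bond-centered solitons of the infinite array.*

*(c) The even mode is linearly unstable. The odd mode is orbitally stable if $dP/d\beta>0$ and linearly unstable if $dP/d\beta<0$.*

**Theorem 2.** *For each $n$ there is a least value $\beta_n$ at which site $n$ carries a mode, and that mode is unique and degenerate. These values satisfy*

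$$3>\beta_1>\beta_2>\cdots,\qquad \beta_n\to2 .$$

*For $\beta>\beta_1$ every site carries exactly two modes. The infimum $P_n$ of the powers of all modes at site $n$ satisfies $0<\sqrt{\beta_n^2-4}\le P_n\le C\sqrt{\beta_n-2}$, with an absolute constant $C$.*

We begin with the flank of a mode that faces the bulk. The origin is a saddle of the recurrence (2). Its local stable manifold is a graph $u_{j+1}=g(u_j)$, where $g$ is odd and analytic and $g'(0)=e^{-\kappa}$. Every real or complex decaying solution lies on this graph for large $j$. With $h=f-g$, the relation $u_{j+1}=g(u_j)$ is equivalent to $u_{j-1}=h(u_j)$, and

$$h(g(x))=x. \tag{3}$$

Let $Q$ be the open first quadrant and $Q^*$ its mirror image in the real axis. We write $q[x,x']=(q(x)-q(x'))/(x-x')$ for the mean of $q'$ over a segment.

**Lemma 1.** *(i) The odd Taylor coefficients of $g$ are positive and decrease with $\beta$. The radius of convergence $x_*$ is finite, and $c=g(x_*)<x_*$. On $[0,x_*]$ the function $h$ is strictly concave, with maximum $h(c)=x_*$ and one positive fixed point $a\in(c,x_*)$.*

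*(ii) The function $g$ extends to $S=\mathbb C\setminus\{x\in\mathbb R:|x|\ge x_*\}$, where its iterates tend to zero. It maps $Q$ into $Q$, and $\operatorname{Im}g'>0$ in $Q$. Also $|g(x)|\le\max(|x|,\sqrt{\beta+2})$, and $g(x)=O(|x|^{1/3})$ at infinity.*

*(iii) The function $g$ is continuous on $\bar Q$. On the cut $\xi>x_*$, approached from above, it is analytic with values in $Q$, and $\operatorname{Im}g$ increases from $0$ to $\infty$. The function $h$ maps the positive imaginary axis into itself.*

Since $\operatorname{Im}f'<0$ in $Q$, the lemma gives

$$\operatorname{Im}h[x,x']<0\qquad(x\in Q,\ x'\in\bar Q). \tag{4}$$

In particular $h(x)\ne h(x')$ for two distinct such points, as in the Noshiro–Warschawski univalence criterion.

*Proof.* (i) Write (3) as $\beta g=x+g^3+g\circ g$. For $k\ge1$, the coefficient of $x^{2k+1}$ in $g$, multiplied by $\beta-e^{-\kappa}-e^{-(2k+1)\kappa}>0$, is a polynomial with positive coefficients in the earlier ones. This gives the first claim. Since $g^3\le\beta g$ and $g\ge e^{-\kappa}x$ on $(0,x_*)$, the radius is finite and the series converges at $x_*$. Convergence of $g\circ g$ gives $c\le x_*$. Differentiating (3), we have

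$$f'(g(x))=g'(g(x))+1/g'(x). \tag{5}$$

If $c=x_*$, then $f(x_*)=2x_*$, so $f'(x_*)=6-2\beta<2$, whereas (5) gives $f'(x_*)\ge2$. Hence $c<x_*$. By Pringsheim's theorem $g$ is singular at $x_*$, so $h'(c)=0$. The rest follows from concavity.

(ii) The function $\varphi(w)=2\sqrt{\beta/3}\,\sin[\frac13\arcsin(w/w_0)]$, with $w_0=2(\beta/3)^{3/2}$, inverts $f$. It has nonnegative Taylor coefficients and preserves both $Q$ and the upper half-plane. The same is true of

$$p_1=\varphi,\qquad p_{i+1}(x)=\varphi\big(x+p_i(p_i(x))\big). \tag{6}$$

The coefficients of $p_i$ increase with $i$ and are bounded by those of $g$. Their limits obey the same recursion, so they equal those of $g$. Vitali's theorem now extends $g$ to $S$, with $g(S)\subset S$ and $g(Q)\subset Q$. The iterates tend to zero by the Schwarz lemma.

The Taylor series gives $\operatorname{Im}g'>0$ in $Q$ near the origin, and (5) carries this inequality from $g(x)$ back to $x$. The largest modulus $\sigma$ among $g(x),g(g(x)),\dots$ satisfies $\sigma^3\le(\beta+1)\sigma+\max(\sigma,|x|)$, which gives both bounds.

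(iii) By symmetry $g$ preserves the positive imaginary axis. By (3) it is unbounded there and hence onto, which gives the claim about $h$.

Let $y$ be a limit of $g(x)$ as $x\in Q$ tends to $\xi\ge x_*$. It is not imaginary. Fix $c'\in(c,x_*)$. Just above $c'$ we have $\operatorname{Im}h<0$, and $\operatorname{Im}h$ decreases along horizontal lines in $Q$. As $\operatorname{Im}h(g(x))>0$, a real $y$ must satisfy $y\le c$. Thus either $y=c$ and $\xi=x_*$, or $y\in Q$ and $h(y)=\xi$. In the second case injectivity shows that $y$ is unique and $\xi>x_*$.

Local inversion of $h$ gives analyticity on the cut, with $\operatorname{Im}g'>0$. Finally, $g(\xi)\to\infty$ by (3), and $\operatorname{Im}f(g(\xi))>0$ means $3(\operatorname{Re}g)^2<\beta+(\operatorname{Im}g)^2$. Hence $\operatorname{Im}g\to\infty$. ∎

To pass over the hump we need the second inverse branch of $h$. For $\xi\ge x_*$ put $\varepsilon(\xi)=2\operatorname{Re}g(\xi)-f(\xi)$. The curve

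$$\Gamma:\quad \xi\mapsto\overline{h(\xi)}=g(\xi)-\varepsilon(\xi)$$

meets each horizontal line of the upper half-plane once. Let $\Omega$ be the part of $Q$ to the right of $\Gamma$.

Suppose $y\in Q^*$ and $h(y)\in Q$ has the same height as $\overline{h(\xi)}$. Their difference is real. By (4) it is the product of $y-\xi$ and a number in the upper half-plane, so it is positive, and $h(y)\in\Omega$. Conversely, $h$ is proper on the closure of $Q^*$ and sends its boundary outside $\Omega$. Also $h(Q^*)$ contains a neighborhood of the cut, so it covers the connected set $\Omega$.

We thus have an inverse $\tilde g:\Omega\to Q^*$ of $h$, continuous on $\bar\Omega$. It equals $\overline{g(\xi)}$ on the cut, inverts $h|_{[c,x_*]}$ on the rest of the real boundary, and sends the point $\overline{h(\xi)}$ of $\Gamma$ to $\xi$. Define

$$\Delta=\tilde g-h .$$

This function measures the splitting of the separatrices of the infinite array. It equals $\varepsilon$ on the cut.

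**Lemma 2.** *We have $\varepsilon>0$ on $[x_*,\infty)$. The only zeros of $\Delta$ in $\bar\Omega$ are $a$ and a point $b\in(0,c)$, and both are simple. The branch of $\arg\Delta$ that vanishes on $(a,\infty)$ satisfies $0<\arg\Delta<2\pi$ in $\Omega$. It is at least $\pi$ on the real boundary to the left of $a$.*

*Proof.* Extend $\Delta$ by reflection to the domain formed by $\Omega$, its mirror image and the real interval between them. Parametrize the left boundary of $\Omega$ by $\xi$, through the height $\operatorname{Im}g(\xi)$. Where this boundary lies on $\Gamma$,

$$\Delta=h(g(\xi))-h(g(\xi)-\varepsilon)=\varepsilon\,h[g(\xi),g(\xi)-\varepsilon].$$

Where it lies on the imaginary axis, $\varepsilon>0$, and $\operatorname{Im}\Delta<0$ by Lemma 1(iii). So $\Delta=\varepsilon M$ along the whole left boundary, with $M$ continuous and $\operatorname{Im}M<0$ for $\xi>x_*$.

Boundary zeros occur exactly where $\varepsilon(\xi)=0$, at the points $g(\xi)$ and their conjugates. There the boundary is smooth and $\Delta$ is analytic across it. For $\xi=x_*$ this is seen by writing $y=h(s)$, since $h(y)=f(h(s))-s$ has derivative $-1$ at $s=c$.

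Now apply the argument principle in a large disk. Since $\Delta\sim x^3$, the outer arc contributes $3\pi+o(1)$. Going down the upper left boundary, $\arg M$ starts near $-\pi/2$ and stays negative. Apart from jumps at zeros, this part contributes at most $\pi/2+o(1)$, and so does its mirror image. The numbers of interior and boundary zeros, with multiplicity, therefore satisfy

$$2Z_{\rm in}+Z_{\rm bd}\le4 .$$

The point $a$ is an interior zero. A zero of $\varepsilon$ would add one interior zero and at least one boundary zero, which is too many. Since $\varepsilon\to+\infty$, we get $\varepsilon>0$.

The function $(2g(x)-f(x))/x$ increases from a negative value at $0$ to $\varepsilon(x_*)/x_*>0$, so it has one zero $x_0\in(0,x_*)$. Put $b=g(x_0)=h(x_0)<c$. Then $x_0>a$ and $h(b)=x_0$, so $b$ is a second interior zero. There are no others, and both are simple.

The boundary values of $\arg\Delta$ are $0$ on $(a,\infty)$, $\pi$ on $(b,a)$ and $2\pi$ to the left of $b$. On the left boundary they lie in $(\pi,2\pi)$. The maximum principle completes the proof. ∎

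For $0<y\le a$ set $D(y)=y-h(h(y))$. With $x=h(y)$, this equals $2g(x)-f(x)$ for $y\le c$ and $\Delta(x)$ for $y\ge c$. Hence

$$D<0\ \text{ on }(0,b),\qquad D>0\ \text{ on }(b,a), \tag{7}$$

with simple zeros at $b$ and $a$. These zeros give the bulk solitons $(\dots,b,x_0,b,\dots)$ and $(\dots,a,a,\dots)$.

We now turn to the flank that faces the edge. It is useful to embed the boundary condition in the family

$$u_0=g(\tau u_1),\qquad 0\le\tau\le1 .$$

The physical edge is $\tau=0$, and $\tau=1$ removes the edge. Define $g_1(x)=g(\tau x)$ and $h_j=f-g_j$, and let $g_{j+1}$ be the inverse of $h_j|_{[0,c]}$.

For $\tau<1$, induction shows that $g_j$ is convex and analytic on a neighborhood of $[0,x_*]$, with $g_j(0)=0$ and $0\le g_j'<g'$. Indeed, these properties give $h_j'>h'\ge0$ on $[0,c]$ and $h_j(c)>x_*$. The $g_j$ are jointly analytic in $(x,\tau)$ near $[0,x_*)\times[0,1]$. They tend to $g$ uniformly on $[0,x_*]$ as $\tau\to1$.

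Put $\delta_n=g-g_n$, which is positive on $(0,x_*]$ for $\tau<1$, and

$$\Phi_n(y)=y-h_n(h(y))=D(y)-\delta_n(h(y)). \tag{8}$$

Each zero $y\in(b,a)$ gives a solution that increases strictly up to site $n$ and decreases strictly after it:

$$u_{n+1}=y,\quad u_n=h(y),\quad u_{j+1}=g(u_j)\ \ (j>n),\quad u_{j-1}=g_j(u_j)\ \ (j\le n). \tag{9}$$

Equation (8) is an exact form of the balance proposed in [4]. The pinning term $D$ does not depend on the distance, and $\delta_n$ is the repulsion from the edge.

At a zero, with $x=h(y)$, strict concavity gives $h'(y)<x/y$ and $h_n'(x)<y/x$. Since $\Phi_n'=1-h_n'(x)h'(y)$, it follows that

$$\Phi_n'(y)\le0\quad\Longrightarrow\quad h'(y)<0\ \text{ and }\ h_n'(x)<0. \tag{10}$$

**Lemma 3.** *For $\tau=0$, every mode at site $n$ has the form (9) with $\Phi_n(y)=0$ and $b<y<a$.*

*Proof.* Suppose $j\ge n+2$, $u_j\le x_*$ and $u_{j-1}=h(u_j)$, as is true for large $j$. If $u_j>c$, then $u_{j-1}\ge u_j$ forces $u_{j-1}\ge a$. Since also $u_j>g(u_{j-1})$, we get $u_{j-2}<h(u_{j-1})\le u_{j-1}$, contrary to monotonicity. So $u_j\le c$ and $u_j=g(u_{j-1})$. By backward induction the right flank is as in (9), with $y=u_{n+1}\le a$ and $x=u_n=h(y)\le x_*$.

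Suppose that $u_j>c$ for some $j<n$, and take the least such $j$. The inequality $u_{i-1}<g(u_i)$ holds at $i=1$ and is equivalent to $u_{i+1}>h(u_i)$. It therefore propagates up to $i=j$. Together with $u_{j+1}\ge u_j$, it gives $u_{j+1}>a$. As $u_j>g(u_{j+1})$, we then have $u_{j+2}<h(u_{j+1})<u_{j+1}$.

Thus $j=n-1$ and $y<h(x)$, that is, $D(y)<0$. By (7), $y<b$, so $y=g(x)$ and $u_{n-1}=h(x)\in(c,a)$. Now $x>h(u_{n-1})>a$ gives $u_{n-1}<h(h(u_{n-1}))$, contradicting (7).

Hence $u_j\le c$ for all $j<n$, and the left flank is as in (9). Finally $D(y)=\delta_n(x)>0$ places $y$ in $(b,a)$. ∎

The main step is the following bound.

**Lemma 4.** *For $0\le\tau<1$, the function $\Phi_n$ has at most two zeros in $(b,a)$, counted with multiplicity.*

*Proof.* We follow the solutions as $\tau$ varies, also when they become complex. The nonlinearity in (2) is kept holomorphic.

*(i) A label for complex solutions.* Let $u$ be a decaying solution with $u_0=g(\tau u_1)$, $0\le\tau\le1$. We say that it has *type $m$* if

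$$u_j\in Q\ \ (1\le j<m),\qquad u_m\in Q\cup(0,\infty),\qquad u_j\in Q^*\ \ (j>m).$$

Injectivity and backward induction give $u_{j+1}=g(u_j)$ for $j>m$. So $u_m=h(u_{m+1})$ lies in $\Omega$ or on the cut, and $u_{m+1}=\tilde g(u_m)$. For $1\le j\le m$ put

$$d_j=g(u_j)-u_{j-1}=u_{j+1}-h(u_j).$$

Then

$$d_1=(1-\tau)\,u_1\,g[u_1,\tau u_1],\qquad d_j=h[g(u_{j+1}),u_j]\,d_{j+1},\qquad d_m=\Delta(u_m). \tag{11}$$

By Lemma 2, $d_m\ne0$, so **no solution of any type exists at $\tau=1$**. Also $u_1\in Q$. Otherwise $m=1$, and $d_1=g(u_1)-g(\tau u_1)$ would be nonreal and yet equal to $\varepsilon(u_1)$. Define

$$\Theta=\arg d_1+\sum_{j<m}\arg\frac{d_{j+1}}{d_j},\qquad \nu=m-\Big\lfloor\frac{\Theta}{2\pi}\Big\rfloor .$$

Here the first argument lies in $(0,3\pi/2)$, and by (4) the others lie in $(0,\pi)$. Hence $m\le2\nu$. We call $\nu$ the *label* of $u$.

The label is unchanged by small changes of the solution and of $\tau$. To see this, note that $\Theta$ is an argument of $\Delta(u_m)$. If $u_m\in\Omega$, Lemma 2 shows that $\Theta$ is not a multiple of $2\pi$, and the claim follows.

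If $u_m$ is on the cut, then $\Theta=2\pi k$ because $\varepsilon>0$. A nearby solution of type $m$ has $\Theta\in[2\pi k,2\pi k+\pi)$, again by Lemma 2. A nearby solution with $u_m\in Q^*$ has type $m-1$ and loses the last term of the sum, so its $\Theta$ lies in $(2\pi k-\pi,2\pi k)$. In both cases the label is $m-k$.

*(ii) Openness.* For $w\in S$, let $u$ be the solution of (2) with $u_{2n+2}=w$ and $u_{j+1}=g(u_j)$ for $j\ge2n+2$. Put $F(w,\tau)=u_0-g(\tau u_1)$. Let $Z$ be the set of pairs $(w,\tau)$, $0\le\tau<1$, for which $u$ or $\bar u$ has label $n$, or $u$ is a real solution (9). The function $F$ is analytic near $Z$ and vanishes on it.

Near a real point of $Z$, the amplitude $u_{n+1}$ is a local coordinate, and

$$u_{j-1}-g_j(u_j)=h_j[u_j,g_{j+1}(u_{j+1})]\,\big(u_j-g_{j+1}(u_{j+1})\big)\qquad(j<n).$$

So $F$ is $\Phi_n(u_{n+1})$ times a nonvanishing factor, and the multiplicities of their zeros agree.

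We claim that $Z$ is open in the zero set of $F$. At nonreal points this is step (i). Nonreal zeros can accumulate at a real point only if $\Phi_n'=0$ there. Then (10) shows that $\operatorname{Im}u_n$ and $\operatorname{Im}u_{n+1}$ have opposite signs. These signs propagate along the two flanks, because $g'>0$ and $g_j'>0$ for $j\ge2$. So $u$ or $\bar u$ has type $n$. Each $d_j$ is close to a positive value of $\delta_j$, so $\Theta$ is small and the label is $n$.

*(iii) Compactness.* Take solutions $u^{(i)}$ of label $n$ with $\tau_i\to\tau\in[0,1]$. We show that $\tau<1$ and that a subsequence converges to a point of $Z$.

Equation (2) at the largest amplitude, with Lemma 1(ii), gives $|u^{(i)}_j|^2\le\beta+2$. We may therefore assume a fixed type $m\le2n$ and convergence to a decaying solution $u$. Here $x=u_m\in\bar\Omega$ and $u_{m+1}=\tilde g(x)$, which has positive real part.

All $\operatorname{Re}u_j$ are nonnegative. If one of them vanished for $j\ge1$, then by (2) so would those of both neighbors, and hence all of them. So they are positive. In the same way, $u$ is entirely real if some $u_j$ with $j\ge1$, $j\ne m,m+1$, is real, or if both $u_m$ and $u_{m+1}$ are. A nonreal limit thus has type $m$ or $m+1$. By (i), it has $\tau<1$ and label $n$.

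A real limit has $x\le x_*$. Suppose first that $x>a$, so that $d_m=\Delta(x)>0$. Whenever $d_{j+1}>0$, we have $u_j<g(u_{j+1})\le c$, and then $d_j=u_{j+1}-h(u_j)>0$. So $u_j<c$ for $j<m$, and $d_1>0$. Hence $\tau<1$, and $u$ has the form (9) at site $m$. Step (ii), applied at that site, gives $m=n$.

Suppose next that $x\le a$. For large $i$, the flank $v_m=u^{(i)}_m$, $v_{j-1}=g_j(v_j)$ has $v_1,\dots,v_m\in Q$. It coincides with the flank of $u^{(i)}$. Otherwise the ratios $\rho_j=(u^{(i)}_{j-1}-v_{j-1})/(u^{(i)}_j-v_j)$ would satisfy

$$\operatorname{Im}\rho_1\ge0,\qquad \operatorname{Im}\frac1{\rho_{j+1}}=\operatorname{Im}\big(f[u^{(i)}_j,v_j]-\rho_j\big)<0,$$

which forces $u^{(i)}_m\ne v_m$.

In the limit, the factors $u_1g[u_1,\tau u_1]$ and $h[g(u_{j+1}),u_j]$ in (11) are then positive, because $u_j\le g(u_{j+1})<c$. So $\Theta\to0$, and therefore $\arg\Delta(u_m^{(i)})\to0$. By Lemma 2, $x=a$.

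Thus the $u_m^{(i)}$ are nonreal zeros of $\Delta-\delta_m$ tending to $a$. This requires $\delta_m(a)=0$, that is, $\tau=1$. But $a$ is a simple zero of $\Delta$, so $\Delta-\delta_m$ has only one zero near $a$, and it is real. The case $x\le a$ is therefore impossible.

*(iv) Counting.* For $\tau\le\tau_0<1$, the real zeros of $\Phi_n$ stay away from $b$ and $a$, where $\Phi_n<0$. With (iii), this makes $Z\cap\{\tau\le\tau_0\}$ compact. By (ii) and the identity theorem, each slice of $Z$ at fixed $\tau$ is finite. By Rouché's theorem, its total multiplicity is independent of $\tau\in[0,1)$.

For $\tau$ near $1$, step (iii) shows that the slice has no nonreal points. Moreover $\Phi_n\to D$ uniformly on $[b,a]$, and analytically near the simple zeros $b$ and $a$. By (7) the total multiplicity is at most two. ∎

*Proof of Theorem 1.* Set $\tau=0$. Since $g_2>g_1=0$, induction gives $g_{n+1}>g_n$ on $(0,x_*]$. As $0\le g_n'\le g'$, the convergence to a limit is uniform, and the limit satisfies (3) in place of $g$. Its orbits are decaying solutions whose terms after the first do not exceed $c$. They lie on the graph of $g$, so the limit is $g$.

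Hence $\Phi_n$ increases strictly to $D$, and the maxima

$$\mu_n=\max_{[b,a]}\Phi_n$$

increase strictly to a positive limit. Let $N$ be the first $n$ with $\mu_n\ge0$. Recall that $\Phi_n<0$ at both endpoints. By Lemma 4, it has no zero if $\mu_n<0$, one double zero if $\mu_n=0$, and two simple zeros $y^-<y^+$ if $\mu_n>0$. As $n\to\infty$, $y^-\to b$ and $y^+\to a$. Lemma 3 and (9) give the count in (a) and the limits in (b).

To find the index, complete the squares along both flanks:

$$\begin{aligned}\langle v,L_+v\rangle={}&h_n'(u_n)v_n^2-2v_nv_{n+1}+h'(u_{n+1})v_{n+1}^2\\&+\sum_{j<n}h_j'(u_j)\Big(v_j-\frac{v_{j+1}}{h_j'(u_j)}\Big)^2+\sum_{j>n+1}h'(u_j)\Big(v_j-\frac{v_{j-1}}{h'(u_j)}\Big)^2 .\end{aligned}\tag{12}$$

The weights in both sums are positive. The change of variables is invertible on $\ell^2$, since $h'(u_j)\to e^\kappa>1$. The index and kernel of $L_+$ are therefore those of the $2\times2$ form in the first line, whose determinant is $-\Phi_n'(y)$.

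At $y^-$ the determinant is negative, so the index is 1. At $y^+$ it is positive, and the diagonal is negative by (10), so the index is 2. At a double zero it vanishes. This proves (a) and (b).

The rest is the standard argument of [13–15]. The real part of a perturbation obeys $\ddot v=-L_-L_+v$. Since $L_-u=0$ and $u>0$, the operator $L_-$ is positive definite on $u^\perp$. If $L_+$ has a negative direction in $u^\perp$, then $L_-^{1/2}L_+L_-^{1/2}$ has a negative eigenvalue, because its essential spectrum is positive. This gives exponential growth, and it always happens at index 2.

At index 1 we use $dP/d\beta=-2\langle u,L_+^{-1}u\rangle$. A negative direction in $u^\perp$ exists if $dP/d\beta<0$. If $dP/d\beta>0$, then $L_+$ is positive definite on $u^\perp$. The mode is then a nondegenerate local minimum of the energy at fixed power, up to phase, and so is orbitally stable [14]. ∎

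*Proof of Theorem 2.* The local stable manifold depends analytically on $\beta$. On compact subsets of $[0,x_*)$, the function $g$ is obtained from it by finitely many inversions of $h$. So $\Phi_n$ is jointly analytic in $(y,\beta)$, the simple zeros $b$ and $a$ move continuously, and $\mu_n$ is continuous in $\beta$.

Multiply (2) by $u_{j+1}-u_{j-1}$ and sum over $j>k$:

$$\beta u_ku_{k+1}-u_k^2-u_{k+1}^2=u_ku_{k+1}^3-\sum_{j>k}u_ju_{j+1}(u_j^2-u_{j+1}^2). \tag{13}$$

For a mode at site $n$, the terms of the sum are negative for $j<n$. For $j\ge n$ they lie between $0$ and $(u_j^4-u_{j+1}^4)/2$. Put $x=u_n$, $y=u_{n+1}$ and $r=y/x$. Taking $k=0$ and $k=n$ gives

$$u_1^2\le x^4/2,\qquad y^2/2\le\beta-r-1/r\le\beta-2. \tag{14}$$

In particular $r>e^{-\kappa}$. Comparison with the linear recurrence gives $x\le u_1\sinh n\kappa/\sinh\kappa$. Together these inequalities imply $\sinh n\kappa>e^{-\kappa}$. So for each $n$ we have $\mu_n<0$ when $\beta$ is near $2$.

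At $\beta=3$ we have $f(0.45s)\ge(1+0.45^2)s$ for $0\le s\le1$. By (6), $g(s)\le0.45s$ on this interval. Hence $h(1)\ge1.55$ and $\Phi_1(1)\ge1-f(1.55)>0$, so $\mu_1(3)>0$.

Each $\mu_n$ therefore has a least zero $\beta_n\in(2,3)$. Since $\mu_{n+1}(\beta_n)>0$, we get $\beta_{n+1}<\beta_n$. Since $N(\beta)$ is finite for every $\beta>2$, we get $\beta_n\to2$.

For $n=1$ we have $\Phi_1=y-f(h(y))$, and $\partial_\beta h(y)\ge y$ by Lemma 1(i). At a zero of $\Phi_1$, $x^2=\beta-r$. Using (14),

$$\partial_\beta\Phi_1\ge x\,[\,r(2\beta-3r)-1\,]>x(1-r^2)>0 .$$

So $\mu_1$ increases through each of its zeros and has only one. For $\beta>\beta_1$ all the $\mu_n$ are positive.

It remains to bound the power. The Green function of the linear half-array is at most $1/(2\sinh\kappa)$. Applied to (2) at site $n$, this gives $x\le xP/(2\sinh\kappa)$, so $P\ge\sqrt{\beta^2-4}$.

For the upper bound, take the mode at $\beta=\beta_n$. By (14), all $u_j^2$ are $O(\kappa^2)$. By (9), $u_{n-j}\le u_{n+j}$, so it suffices to sum over the right flank. By (12), $L_+$ is positive on sequences supported on $j\ge n+2$. Testing with half a sine wave shows that only $O(1/\kappa)$ of these sites have $u_j^2\ge(\beta-2)/2$.

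Beyond those sites, (13) gives $(u_k-u_{k+1})^2\ge\frac12(\beta-2)u_ku_{k+1}$. This is geometric decay at a rate at least of order $\kappa$. Hence $P=O(\kappa)$. ∎

In conclusion, we have given the complete list of single-humped modes of the semi-infinite array at every propagation constant. The edge removes the odd and even modes in pairs, and it does so at exactly the sites closer than a critical distance. Every site has a positive power threshold, and these thresholds vanish deep in the array.

Two questions remain open. We have not proved that $N(\beta)$ is monotone, so for $n\ge2$ a pair could in principle vanish and reappear between $\beta_n$ and $\beta_1$. We have also not located the sign changes of $dP/d\beta$ along the odd branches.
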